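\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Lap}{\mathcal{L}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\card}{\operatorname{card}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[M\"untz spaces without the approximation property]{M\"untz spaces: \\ universality and failure of the approximation property}
\author{Claude}
\date{Autonomous unpublished manuscript}


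\begin{abstract}
We construct a set of monomials $x^ay^bz^c$, with positive integer exponents, whose closed span in $C([0,1]^3)$ fails the approximation property, and so has no Schauder basis. The same happens in $L^p$ for every $p\in[1,+\infty)$ other than $2$. Two variables are enough if the exponents are real, and one is enough if they are complex. These examples come from a universality theorem: every closed subspace of $\ell^p$ (of $c_0$, for the uniform norm) is almost isometric to an almost $1$-complemented subspace of a M\"untz space of each of the three kinds.
\end{abstract}

\subjclass[2010]{30B10, 41A30, 46B28, 46E15.}

\keywords{M\"untz spaces, approximation property, Schauder bases, complemented subspaces, Riesz products.}

\maketitle

\section{Introduction}

Throughout, $p\in[1,+\infty]$, $p'$ is the conjugate exponent, $\N=\{1,2,\dots\}$ and the scalars are complex. For finite $p$ we put $Z_d=L^p([0,1]^d)$. For $p=\infty$, $Z_d$ is the subspace of $C([0,1]^d)$ made of the functions which vanish as soon as one variable does, and \emph{$\ell^\infty$ is to be read as $c_0$}. Let $\Omega=\{\lambda\in\C:\Re\lambda>-1/p\}$. For $\Lambda\subset\Omega^d$, the M\"untz space $M^p_\Lambda$ is the closed span in $Z_d$ of the monomials $t^\lambda=t_1^{\lambda_1}\cdots t_d^{\lambda_d}$, $\lambda\in\Lambda$.

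The classical case is that of one variable and of an increasing sequence of positive exponents. By M\"untz's theorem the space is then a proper subspace of $Z_1$ exactly when $\sum 1/\lambda_n<+\infty$. The density problem was taken up by Sz\'asz for complex exponents, and later in several variables (see \cite{BE}, \cite{Bl}, \cite{H}, \cite{K}).

The basic question on the non-dense spaces is which Banach spaces they can be. In the classical case, Gurariy and Macaev \cite{GM} showed that lacunary monomials span a copy of $\ell^p$. Gurariy and Lusky \cite{GL} extended this to quasi-lacunary sequences, and Gaillard and Lef\`evre \cite{GaL} proved, for $1<p<\infty$, that the isomorphism is almost isometric when the ratio of lacunarity is large. Without lacunarity, the classical M\"untz subspaces of $C([0,1])$ still embed into $c_0$ (\cite{We}, see also \cite{Mar}). The problem whether every M\"untz space has a basis is raised in \cite{GL}, and a positive answer for classical spaces with separated exponents is put forward in \cite{Lu}. For complex exponents and $p=2$, Fricain and Lef\`evre \cite{FL} use model spaces to show that the monomials are always a summation basis of a non-dense M\"untz space.

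We show that for $p\neq2$ there is no such structure theory outside the classical case. Let $X$ be \emph{any} closed subspace of $\ell^p$ and let $K>1$. We prove that $X$ is $K$-isomorphic to a $K$-complemented subspace of a non-dense M\"untz space of each of the following kinds:
\begin{itemize}
\item one variable and complex exponents (Th.\ref{thm complex});
\item two variables and positive exponents (Th.\ref{thm main});
\item three variables and positive integer exponents (Th.\ref{thm main}).
\end{itemize}
Hence spaces of each kind can fail the approximation property (Cor.\ref{cor AP}). They then have no basis, and no summation method can recover their elements from their monomial expansions. We know of no earlier example of a M\"untz space without a basis. Classical spaces with separated exponents do have the approximation property, so the second variable is needed for such exponents. For two variables and integer exponents we obtain only a finite-dimensional version (Prop.\ref{prop plane}).

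The proof has two parts. In the first, we build commuting convolution operators which have joint eigenvectors $u_w$ for prescribed small joint eigenvalues $w$, in such a way that $u_w$ is affine in $w$ up to second order. Differences of the $u_w$, $w\in X$, give a copy of $X$, and reading off the eigenvalue gives a map back to $X$. Here we borrow two ideas from the theory of thin sets. Riesz products concentrated near a level set of a lacunary polynomial, and linear combinations of them in the parameter, are used by Lev and Olevskii \cite{LO}, after Piatetski-Shapiro and Kaufman. The integral which moves the mass exactly onto the level set is that of Malliavin \cite{Mal}. In the second part, we replace each pair of conjugate exponents by integer points of a rational quadric cone.

Section 2 collects some reductions. The joint eigenvectors are built in section 3. Section 4 treats complex exponents, first for $p>2$ and then for $p<2$. In section 5 we pass to real and to integer exponents, and we draw the consequences.

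\medskip

For a vector $w$ with finitely many coordinates we write $|w|=\sum|w_j|$. We put $\check f(s)=f(-s)$, and likewise for sequences and measures; $\delta$ is the unit mass at the origin. The symbol $\lesssim$ denotes an inequality up to a constant, whose dependence is indicated where it is used.

\section{Preliminary results}

\begin{defin}
For Banach spaces $X,Y$ we write $X\prec_KY$ if there are operators $A:X\to Y$ and $B:Y\to X$ such that $BA=I_X$ and $\|A\|\|B\|\le K$.
\end{defin}

Then $X$ is $K$-isomorphic to a $K$-complemented subspace of $Y$. The relation is transitive (the constants multiply), and $X$ has the approximation property whenever $Y$ has it. We shall combine this with the following result of Enflo, Davie and Szankowski.

\begin{thm}[\cite{E}, \cite{D}, \cite{Sz}]\label{thm EDS}
For $p\in[1,+\infty]$, $p\ne2$, the space $\ell^p$ has a closed subspace without the approximation property.
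\end{thm}

A sequence is \emph{minimal} if it admits biorthogonal functionals. The next lemma is the usual principle of small perturbations.

\begin{lem}\label{lem perturb}
Let $(x_k)$ be a minimal sequence in a Banach space $Y$, with biorthogonal functionals $x_k^*\in Y^*$ and closed span $X$. Let $\eps\in(0,1/10]$.
\begin{enumerate}[(i)]
\item If $\sum\|x_k^*\|\|\tilde x_k-x_k\|\le\eps$, some automorphism of $Y$ at distance at most $\eps$ from the identity maps each $x_k$ to $\tilde x_k$.
\item Let $M$ be a closed subspace of a Banach space $Z$. Let $A:X\to Z$ and $B:Z\to Y$ have norm at most $1+\eps$. If
$$B(M)\subset X,\qquad \|BA-I_X\|\le\eps,\qquad\sum\|x_k^*\|\dist(Ax_k,M)\le\eps,$$
then $X\prec_{1+20\eps}M$.
\end{enumerate}
\end{lem}
\begin{proof}
For $(i)$, take $I+\sum x_k^*\otimes(\tilde x_k-x_k)$. For $(ii)$, choose $y_k\in M$ with $\sum\|x_k^*\|\|y_k-Ax_k\|\le2\eps$. The operator $A'=A+\sum x_k^*\otimes(y_k-Ax_k)$ maps $X$ into $M$. So $BA'$ maps $X$ into itself, and $\|BA'-I_X\|\le4\eps$. The pair $A'$, $(BA')^{-1}B_{|M}$ gives the result.
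\end{proof}

\begin{lem}\label{lem reduction}
Let $X_0$ be a closed subspace of $\ell^p$ and $K>1$. Then $X_0\prec_KX$, where $X\neq\ell^p$ is the closed span of a minimal sequence $(x_k)$ of real vectors of $\ell^p$ with the following property. There is a partition of $\N$ into successive finite intervals $B_1,B_2,\dots$ such that each $x_k$ is supported in some $B_n\cup B_{n+1}$.
\end{lem}
\begin{proof}
The space $X_1=\{(u,v)\in\ell^p\oplus_p\ell^p: u+iv\in X_0,\ \bar u+i\bar v\in X_0\}$ is stable under conjugation. The maps $x\mapsto(x,-ix)$ and $(u,v)\mapsto(u+iv)/2$ show that $X_0\prec_1X_1$. Passing to $\{0\}\oplus X_1\oplus\ell^p$, we may assume that $X_0$ is infinite-dimensional, is stable under conjugation, and is annihilated by the first coordinate.

We use Markushevich's construction (see the proof of \cite[Prop.1.f.3]{LT}). Given a total sequence of functionals on a separable space, it produces a complete minimal sequence whose biorthogonal functionals have the same linear span as the given ones. Apply it to the real vectors of $X_0$ and to the coordinate functionals. Each coordinate then vanishes on all but finitely many $x_k$. By Lemma \ref{lem perturb}$(i)$ we may truncate each $x_k$ to a finite support. Finally, choose $B_{n+1}$ so long that every $x_k$ whose support meets $B_1\cup\dots\cup B_n$ is supported in $B_1\cup\dots\cup B_{n+1}$.
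\end{proof}

Let $Z=L^p(0,+\infty)$, or $Z=C_0([0,+\infty))$ if $p=\infty$. For $\lambda$ in the right half-plane $\C_+$, let $e_\lambda(s)=e^{-\lambda s}$. The map
\begin{equation}\label{eq isometry}
f\longmapsto e^{-s/p}f(e^{-s})
\end{equation}
is an isometry from $Z_1$ onto $Z$, and it sends $t^\lambda$ to $e_{\lambda+1/p}$. For $\mu\in\Omega$, convolution with the integrable function $e_{\mu+1/p}$ is bounded on $Z$. The corresponding operator $H_\mu$ on $Z_1$ satisfies
\begin{equation}\label{eq division}
H_\mu t^\alpha=\frac{t^\mu-t^\alpha}{\alpha-\mu}\qquad(\alpha\in\Omega,\ \alpha\ne\mu).
\end{equation}
This gives the following well-known fact.

\begin{lem}\label{lem minimal}
If $\Lambda\subset\Omega$ and $M^p_\Lambda\ne Z_1$, then $(t^\lambda)_{\lambda\in\Lambda}$ is minimal.
\end{lem}
\begin{proof}
Let $\phi\ne0$ be a functional vanishing on $M_\Lambda^p$. The function $\Psi(\alpha)=\phi(t^\alpha)$ is holomorphic on $\Omega$ and is not identically zero. If $\lambda\in\Lambda$ is a zero of order $k$, then $\phi(H_\lambda^kt^\alpha)=\Psi(\alpha)/(\lambda-\alpha)^k$. This vanishes on $\Lambda\setminus\{\lambda\}$ and not at $\lambda$.
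\end{proof}

\section{Joint eigenvectors of convolutions}

In this section $r\in(2,+\infty]$. For a measure $\mu$ on the torus $\T^D$ we put
$$\hat\mu(\gamma)=\int z^\gamma\,d\mu\quad(\gamma\in\Z^D),\qquad\|\mu\|_{(r)}=\|\hat\mu\|_r .$$
Functions are identified with measures by means of the Haar probability. This norm is multiplicative on tensor products. Hence, for functions $f_1,\dots,f_D$ of mean zero on $\T$,
\begin{equation}\label{eq tensor}
\big\|(\|f_i\|_{(r)})_{i\le D}\big\|_r\le1\quad\Longrightarrow\quad\big\|(1+f_1)\otimes\dots\otimes(1+f_D)\big\|_{(r)}\le e^{1/r}\le2 .
\end{equation}

\begin{lem}\label{lem level}
Let $w\in\C$ with $|w|\le1/4$. For $m\in\N$, put $a=wm^{-1/r}$ and $k(z)=1+\bar az+a\bar z$. For large $m$ there are probability measures $\mu_m$ carried by $\{z\in\T^m:z_1+\dots+z_m=ma\}$ such that $\hat\mu_m\in\ell^r$ and
$$\|\mu_m-k^{\otimes m}\|_{(r)}\longrightarrow0 .$$
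\end{lem}
\begin{proof}
The function $k$ is a probability density with $\hat k(1)=a$. It satisfies $1/2\le k\le3/2$ and $\|k-1\|_{(r)}\le\frac12m^{-1/r}$. For $\eta\in\C$, let
$$k_\eta(z)=k(z)\exp\big(i\Re(\bar\eta(z-a))\big).$$
We claim that there are $c,\eta_0>0$ such that, for large $m$,
\begin{equation}\label{eq decay}
\|k_\eta\|_{(r)}^m\le\begin{cases}2e^{-cm|\eta|^2}&\text{if }|\eta|\le\eta_0,\\(1+|\eta|)^{-cm}&\text{if }|\eta|\ge\eta_0.\end{cases}
\end{equation}

Under the density $k$, the variable $\Re(\bar\eta(z-a))$ is centered, with variance $|\eta|^2/2-(\Re\bar\eta a)^2\ge|\eta|^2/4$. So $|\hat k_\eta(0)|\le1-|\eta|^2/10$ for small $\eta$. The other coefficients of $k_\eta$ have $\ell^r$-norm at most
$$\|k-1\|_{(r)}+\|k_\eta-k\|_{L^2}\le\tfrac12m^{-1/r}+2|\eta|.$$
This gives the first bound if $r=\infty$. For finite $r$ we get $\|k_\eta\|_{(r)}^r\le1-|\eta|^2/10+1/m+(4|\eta|)^r$, and the first bound follows because $r>2$.

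For $\eta\ne0$ we have $\|k_\eta\|_{(\infty)}<1$, since no function $z^nk_\eta(z)$ has constant argument. Moreover $\|k_\eta\|_{(\infty)}=O(|\eta|^{-1/3})$, by the estimate $\sup_n|J_n(x)|=O(x^{-1/3})$ for Bessel functions. By continuity and compactness, $\|k_\eta\|_{(\infty)}\le(1+|\eta|)^{-c_1}$ for some $c_1>0$, uniformly for $|\eta|\ge\eta_0$ and $|a|\le1/4$. For finite $r$ we have $\|k_\eta\|_{(r)}\le(1+2|a|^2)^{1/r}\|k_\eta\|_{(\infty)}^{1-2/r}$ and $a\to0$. This proves \eqref{eq decay}.

For large $m$, the Fourier coefficients in the integral
$$\nu_m=\int_\C k_{\xi/\sqrt m}^{\otimes m}\,d\xi\qquad(d\xi\text{ is the area measure})$$
therefore form an absolutely convergent integral in $\ell^r$. If we insert the factor $e^{-\eps|\xi|^2}$, the integral becomes the positive function
$$\frac\pi\eps\exp\Big(-\frac{|z_1+\dots+z_m-ma|^2}{4\eps m}\Big)\,k^{\otimes m}(z).$$
Letting $\eps\to0$, we see that $\nu_m$ is a positive measure carried by the required set.

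Now fix $\xi$, and put $\theta=\hat k_{\xi/\sqrt m}(0)$. By Taylor's formula, $\theta^m\to e^{-V(\xi)/2}$, where $V(\xi)=\lim_m\big(|\xi|^2/2-(\Re\bar\xi a)^2\big)\ge|\xi|^2/4$. The function $f=\theta^{-1}k_{\xi/\sqrt m}-k$ has mean zero, and $\|f\|_{(r)}\le C_\xi m^{-1/2}$. By \eqref{eq tensor}, the polynomial $\zeta\mapsto(k+\zeta f)^{\otimes m}$ has norm at most $2$ on the disc $|\zeta|\le m^{1/2-1/r}/(2C_\xi)$. This radius tends to infinity, so by the Schwarz lemma the difference of the values at $0$ and $1$ tends to $0$. Hence
$$\big\|k_{\xi/\sqrt m}^{\otimes m}-e^{-V(\xi)/2}k^{\otimes m}\big\|_{(r)}\longrightarrow0 .$$
By \eqref{eq decay}, dominated convergence applies on $|\xi|\le\eta_0\sqrt m$, and the rest of the integral tends to $0$. So $\|\nu_m-\kappa k^{\otimes m}\|_{(r)}\to0$, with $\kappa=\int e^{-V/2}d\xi>0$. In particular the mass of $\nu_m$ tends to $\kappa$, and it remains to normalize $\nu_m$.
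\end{proof}

Given a finite set $B$ and $m\in\N$, let $D=m\card B$ and index the canonical basis of $\Z^D$ by $B\times\{1,\dots,m\}$. For $j\in B$, let $\nu_j$ be the indicator function of the $m$ basis vectors whose first index is $j$. We put
$$a_j=m^{-1/r'}\nu_j,\qquad b_j=m^{-1/r}\nu_j,\qquad L(w)=\sum_{j\in B}(w_jb_j+\bar w_j\check b_j)\quad(w\in\C^B).$$
Note that $\|a_j\|_{r'}=\|b_j\|_r=1$.

\begin{prop}\label{prop block}
Let $W$ be a finite subset of $\{w\in\C^B:|w|\le1/4\}$, stable under conjugation, and let $\eta>0$. For some $m$, there are rapidly decreasing sequences $\varphi_j$ $(j\in B)$ and $u_w$ $(w\in W)$ on $\Z^D$ such that $\varphi_j$ is real, $u_{\bar w}=\overline{u_w}$, and
\begin{enumerate}[(i)]
\item $\check\varphi_j*u_w=w_ju_w$;
\item $\|\varphi_j-a_j\|_{r'}\le\eta$;
\item $\|u_w-\delta-L(w)\|_r\le16|w|^2+\eta$.
\end{enumerate}
\end{prop}
\begin{proof}
By \eqref{eq tensor}, the polynomial
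$$\zeta\longmapsto\prod_{j\in B}\prod_{i=1}^m\big(1+\zeta m^{-1/r}(\bar w_jz_{j,i}+w_j\bar z_{j,i})\big)$$
has norm at most $2$ for $2|w||\zeta|\le1$. Its terms of degree $0$ and $1$ have Fourier transforms $\delta$ and $\zeta L(w)$. By Cauchy's inequalities, at $\zeta=1$ the other terms have total norm at most $2\sum_{n\ge2}(2|w|)^n\le16|w|^2$.

Let $\Phi_j(z)=\sum_\gamma a_j(\gamma)z^\gamma$ and $\Phi=(\Phi_j)_j$. We take the tensor product of the measures given by Lemma \ref{lem level} for the numbers $w_j$, with $m$ large. For each $w\in W$ we get a probability measure $\mu_w$ carried by $\{\Phi=w\}$, with $\hat\mu_w\in\ell^r$ and
$$\|\hat\mu_w-\delta-L(w)\|_r\le16|w|^2+\eta/2 .$$

We now fix $m$. We shall replace $\mu_w$ by a smooth function whose support is so small that $\Phi$ can be made constant on it at little cost. Let $n$ be a large integer and $N=\lceil n^{1+2D/r}\rceil$. The implicit constants below do not depend on $n$. Take an even smooth probability density supported in the unit ball of $\R^D$, rescale it to the ball of radius $1/n$, and call $\psi_n$ the resulting probability density on $\T^D$. Choose a finite $q\in[2,r]$ with $D/q\le D/r+1/4$.

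Let $\mu'_w$ be the empirical measure of $N$ independent points with law $\mu_w$. By Hoeffding's inequality, $\mathbb E|\hat\mu_w'(\gamma)-\hat\mu_w(\gamma)|^q\lesssim N^{-q/2}$ uniformly in $\gamma$. Also $\|\psi_n\|_{(q)}^q\lesssim n^D$. So the points can be chosen so that
$$\|(\mu_w'-\mu_w)*\psi_n\|_{(r)}\le\|(\mu_w'-\mu_w)*\psi_n\|_{(q)}\lesssim N^{-1/2}n^{D/q}\le n^{-1/4}.$$
Moreover $\|\mu_w*\psi_n-\mu_w\|_{(r)}\to0$. Let $\mu''_w$ be the average of $\mu_w'$ and of the image of $\mu'_{\bar w}$ under $z\mapsto\bar z$. Let $u_w$ be the Fourier transform of $\mu_w''*\psi_n$. Then $u_{\bar w}=\overline{u_w}$, and $(iii)$ holds for large $n$.

The support $S_w$ of $\mu_w''$ consists of at most $2N$ points of $\{\Phi=w\}$. Let $\chi_w$ be the convolution of $\psi_n$ with the indicator function of the $2/n$-neighborhood of $S_w$. It equals $1$ on the support of $\mu''_w*\psi_n$, and for large $n$ the $\chi_w$ have disjoint supports. Define $\varphi_j$ by
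$$\sum_\gamma\varphi_j(\gamma)z^\gamma=\Phi_j(z)-\sum_{w\in W}(\Phi_j(z)-w_j)\chi_w(z).$$
This function equals $w_j$ on the support of $\mu_w''*\psi_n$, which gives $(i)$. Its coefficients are real because $\chi_{\bar w}(\bar z)=\chi_w(z)$.

It remains to estimate $f=(\Phi_j-w_j)\chi_w$. Its derivatives of order $l\ge0$ are $O(n^{l-1})$, and its support has measure $O(Nn^{-D})$. With $\omega(\gamma)=(1+|\gamma|/n)^D$, Parseval's formula gives $\|\omega\hat f\|_2\lesssim n^{-1}(Nn^{-D})^{1/2}$. We apply H\"older's inequality with $1/q_1=1/r'-1/2=1/2-1/r$:
$$\|\hat f\|_{r'}\le\|1/\omega\|_{q_1}\|\omega\hat f\|_2\lesssim n^{D/2-D/r}\,n^{-1}(Nn^{-D})^{1/2}\lesssim n^{-1/2}.$$
So $(ii)$ holds for large $n$.
\end{proof}

\begin{rem}\label{rem transplant}
We shall use these sequences on the real line. For $T>1$ and $u$ rapidly decreasing on $\Z^D$, let $u^T$ be the image of $u$ under $\gamma\mapsto\gamma_1T+\dots+\gamma_DT^D$. It is a discrete measure on $\R$ with finite absolute moments of all orders. The map $u\mapsto u^T$ respects convolution, reflection and conjugation. If $f\in L^q(\R)$, $q\in[1,+\infty]$, and $f$ vanishes at infinity, then
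\begin{equation}\label{eq limit}
\lim_{T\to+\infty}\|f*u^T\|_q=\|f\|_q\|u\|_q .
\end{equation}
Indeed, when $u$ has finite support the translates of $f$ move apart, and the general case follows by approximating $u$ in $\ell^1$. From now on we omit the superscript $T$. The norm of $u$ always means its norm as a sequence on $\Z^D$.
\end{rem}

\section{Complex exponents}

We say that a set of complex numbers is \emph{paired} if it is stable under conjugation and contains no real number.

\begin{thm}\label{thm complex}
Let $p\in[1,+\infty]$, $p\ne2$. Let $X$ be a closed subspace of $\ell^p$ and $K>1$. There is a countable paired set $\Lambda\subset\Omega$ such that $M_\Lambda^p\ne Z_1$ and $X\prec_KM_\Lambda^p$.
\end{thm}

The proof occupies the whole section. We may assume that $X$ is as in Lemma \ref{lem reduction}, with $|x_k|=1$. In particular $X$ is stable under conjugation. By \eqref{eq isometry} we may work in $Z$, with the closed span $E_\Lambda$ of the $e_\lambda$, $\lambda\in\Lambda\subset\C_+$.

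\begin{defin}
A \emph{kernel} is a measurable function $F:\R\to\R^B\subset\ell^p$, with $B\subset\N$ finite, such that $(1+|s|)^lF(s)$ is bounded for every $l$. Its norm $\|F\|$ is the sum of the $L^{p'}$-norms of its coordinates. It is \emph{causal} if it vanishes on $(-\infty,0)$.
\end{defin}

A causal kernel defines an operator $Q_F:Z\to\ell^p$ by $Q_Fu=\int_0^\infty uF$, and $\|Q_F\|\le\|F\|$. We write $\Lap F(\lambda)=Q_Fe_\lambda$ for its Laplace transform.

For each finite paired set $\Lambda\subset\C_+$, we fix functions $\beta_\lambda\in C_c^\infty(0,+\infty)$, $\lambda\in\Lambda$, such that $\beta_{\bar\lambda}=\overline{\beta_\lambda}$ and $\Lap\beta_\lambda$ equals $1$ at $\lambda$ and $0$ on the rest of $\Lambda$. If $H$ is a causal kernel, so is
$$H^\Lambda=H-\sum_{\lambda\in\Lambda}\beta_\lambda\,\Lap H(\lambda),$$
and the Laplace transform of $H^\Lambda$ vanishes on $\Lambda$.

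The next lemma turns a convolution relation on the whole line into a finite set of exponents.

\begin{lem}\label{lem discretization}
Let $F$ be a causal kernel, and $\Lambda\subset\C_+$ a finite paired set with $\Lap F(\Lambda)\subset X$. Let $G$ be a kernel, and $\mathcal V$ a finite set of Schwartz functions such that $\check G*v$ takes its values in $X$ for every $v\in\mathcal V$. Let $c\in(0,1/3]$ and $\eta>0$.

Then there are $N>0$, a finite paired set $\Lambda'$ with $\Lambda\subset\Lambda'\subset\C_+$, and a causal kernel $F'$, such that $\Lap F'(\Lambda')\subset X$,
$$\big\|F'-F-c^{-1}(F-G)(\cdot-N)\big\|\le\eta,$$
and $\dist(v_{|[0,+\infty)},E_{\Lambda'})\le2c\|v\|_p$ for every $v\in\mathcal V$.
\end{lem}
\begin{proof}
For large $N$, define $\sigma>0$ by $e^{-\sigma N}=c$. Let $\Xi=\{\xi\in\R:e^{iN\xi}=-1\}$, $I=[-N/2,N/2)$, and
$$f^\sharp(s)=\sum_{l\in\Z}(-1)^lf(s-lN),\qquad\hat f(\xi)=\int_\R f(s)e^{-i\xi s}ds .$$
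For rapidly decreasing $f$ we have $f^\sharp-f=O(N^{-2})$ on $I$. The functions $e^{\pm\sigma s}$ are bounded by $c^{-1/2}$ on $I$, and they tend to $1$ locally uniformly as $N\to+\infty$.

So $\ind_Ie^{-\sigma s}v^\sharp\to v$ in $L^p(\R)$. The function $e^{-\sigma s}v^\sharp$ is multiplied by $-c$ when $s$ increases by $N$. Hence
$$\limsup_N\|e^{-\sigma s}v^\sharp-v\|_Z\le\frac c{1-c}\|v\|_p\le\frac32\,c\|v\|_p .$$
By Poisson's formula, $e^{-\sigma s}v^\sharp=N^{-1}\sum_{\xi\in\Xi}\hat v(\xi)e_{\sigma-i\xi}$, and this series converges absolutely in $Z$. So the distance estimate holds for $\Lambda'=\Lambda\cup\{\sigma\pm i\xi:\xi\in\Xi_0\}$, where $\Xi_0\subset\Xi$ is a finite set of points at each of which some $\hat v$ is non-zero. The Fourier transform $\hat G(-\xi)\hat v(\xi)$ of $\check G*v$ takes its values in $X$, and $G$ is real. Thus $\hat G(\pm\xi)\in X$ for $\xi\in\Xi_0$.

Consider the causal kernel
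$$H=\ind_{I+N}\,e^{\sigma s}\,(G-e^{-\sigma s}F)^\sharp .$$
For $\xi\in\Xi$, unfolding the sum gives $\Lap H(\sigma+i\xi)=\hat G(\xi)-\Lap F(\sigma+i\xi)$. So $\Lap(F+H)$ belongs to $X$ at the new points. As above, $\|H(\cdot+N)-c^{-1}(F-G)\|\to0$. In particular $\Lap H(\lambda)\to0$ for $\lambda\in\Lambda$. Finally, put
$$F'=F+H-\sum_{\lambda\in\Lambda}\frac{\beta_\lambda+c^{-1}\beta_\lambda(\cdot-N)}{1+c^{-1}e^{-N\lambda}}\,\Lap H(\lambda).$$
The last sum is a causal kernel whose norm tends to $0$. Its Laplace transform agrees with $\Lap H$ on $\Lambda$. It vanishes at each new point $\mu$, because $e^{-N\mu}=-c$.
\end{proof}

We now set up an induction on the blocks $B_n$. Let $K_n$ be the finite set of those $k$ for which the support of $x_k$ begins in $B_n$, and let $B_0=K_0=\emptyset$. For a vector $y$ supported in $B_n\cup B_{n+1}$, we denote by $y'$ and $y''$ its parts in $B_n$ and in $B_{n+1}$. Fix $\eps\in(0,1/100)$ and a decreasing sequence $(c_n)_{n\ge0}$ in $(0,1/3]$ such that
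\begin{equation}\label{eq cn}
\sum_n5c_n\sum_{k\in K_n}\|x_k^*\|\le\eps .
\end{equation}
Fix also real functions $g,h_0\in C_c^\infty(0,1)$ with $\|h_0\|_p=\int gh_0=1$ and $\|g\|_{p'}\le1+\eps$.

For each $n\ge1$ we shall choose a real function $h_n\in C_c^\infty(\R)$ with $\|h_n-h_0\|_p\le\eps$. We shall then apply Prop.\ref{prop block}, with $r=\max(p,p')$, to a set containing $B_n$. This gives an integer $m_n$, and we move the sequences to $\R$ by Remark \ref{rem transplant} with a large parameter $T_n$. For $j\in B_n$, put
$$f_j=m_n^{-1/p}\,h_n*\nu_j,\qquad g_j=m_n^{-1/p'}g*\nu_j .$$
Let $P_n$ be the kernel with coordinates $g_j$, $j\in B_n$, and let $L_n$ be the restriction of the map $L$ to $\C^{B_n}$.

Take an interval containing the supports of $g$ and $h_n$. We always choose $T_n$ so large that its translates by the atoms of the $\nu_j$ are pairwise disjoint, lie in $(n,+\infty)$, and avoid the intervals used at the earlier steps. Then the operators
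$$J:\ell^p\to Z,\quad Jx=\sum_jx(j)f_j,\qquad\qquad Q_0:Z\to\ell^p,\quad Q_0u=\Big(\int ug_j\Big)_j$$
have norm at most $1+\eps$. The operator $Q_0J$ is diagonal, with entries $\int gh_n$, so $\|Q_0J-I\|\le2\eps$.

\begin{prop}\label{prop induction}
These choices can be made so that there are causal kernels $F_n$ and increasing finite paired sets $\Lambda_n\subset\C_+$, with $F_0=0$ and $\Lambda_0=\emptyset$, which satisfy for all $n\ge0$:
\begin{enumerate}[(A)]
\item $\Lap F_n(\Lambda_n)\subset X$;
\item $\|F_{n+1}-F_n-P_{n+1}\|\le\eps2^{-n-1}$;
\item $\dist(Jx_k,E_{\Lambda_{n+1}})\le5c_n$ for $k\in K_n$.
\end{enumerate}
\end{prop}

We first deduce the theorem.

\begin{proof}[Proof of Th.\ref{thm complex}]
Let $\Lambda=\bigcup\Lambda_n$. By (B), the operators $Q_{F_n}$ converge pointwise to an operator $Q:Z\to\ell^p$ with $\|Q-Q_0\|\le\eps$. By (A), $Q(E_\Lambda)\subset X$. We have $\|QJ-I\|\le4\eps$. So (C), \eqref{eq cn} and Lemma \ref{lem perturb}$(ii)$ give $X\prec_{1+80\eps}E_\Lambda$. Since $Q$ is onto and $X\ne\ell^p$, we have $E_\Lambda\ne Z$.
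\end{proof}

In the two proofs of Prop.\ref{prop induction} which follow, $\zeta$ runs over the cube roots of unity, so that $\sum\bar\zeta=\sum\bar\zeta^2=0$. At the step from $n$ to $n+1$ we choose first the parameter $\eta$ of Prop.\ref{prop block}, then $T=T_{n+1}$, and we apply Lemma \ref{lem discretization} last.

\subsection{The case $p>2$.}

Here $r=p$, $f_j=h_n*b_j$ and $g_j=g*a_j$. Choose a decreasing positive sequence $(\tau_n)_{n\ge0}$ with $110\tau_n\le c_n$ and $\sum\tau_n\le\eps$. Put $\rho_n=\eps2^{-n-2}\tau_{n+1}^2$ and
$$W_n=\{0\}\cup\{\tau_n\zeta x_k':k\in K_n,\ \zeta^3=1\},\qquad W_n'=\{\tau_n\zeta x_k'':k\in K_n,\ \zeta^3=1\}.$$
Along with $F_n$, we construct a kernel $G_n$ and Schwartz functions $V_w$ $(w\in W_n)$, with $V_0$ real, such that
\begin{gather}
\|G_n-F_n\|\le\rho_n,\qquad\check G_n*V_w=(\check g*V_w)\,w,\label{eq state1}\\
\|V_w-h_n-h_n*L_n(w)\|_r\le50\tau_n^2 .\label{eq state2}
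\end{gather}
For $n=0$ we take $G_0=0$ and $V_0=h_0$. Suppose that rank $n$ is reached.

\smallskip
\noindent\emph{The new block.} Choose $h_{n+1}$ with $\|h_{n+1}-V_0\|_p\le\tau_{n+1}^2$. Then $\|h_{n+1}-h_n\|_p\le51\tau_n^2\le\tau_n$, and so $\|h_{n+1}-h_0\|_p\le\eps$ as required.

Let $\kappa=\tau_{n+1}^2$. We add one auxiliary index $*$ to $B_{n+1}$, and apply Prop.\ref{prop block} to the points $(w,\kappa)$, $w\in W_n'\cup W_{n+1}$. We take $\eta\le\kappa$ such that
$$\eta\,(1+2\card B_{n+1})<c_n\rho_{n+1}/3 .$$
We write $u_w$ for $u_{(w,\kappa)}$. If $\tau\in\{\tau_n,\tau_{n+1}\}$ and $|w|\le\tau$, then $2\kappa+16(\tau+\kappa)^2+\eta\le20\tau^2$. Therefore
\begin{equation}\label{eq u}
\|u_w-\delta-L_{n+1}(w)\|_r\le20\tau^2,\qquad\|u_w-\delta\|_r\le3\tau .
\end{equation}

\smallskip
\noindent\emph{The functions.} The functions of rank $n+1$ are $V_0*u_w$, $w\in W_{n+1}$. We have
$$V_0*u_w-h_{n+1}*(\delta+L_{n+1}(w))=(V_0-h_{n+1})*u_w+h_{n+1}*(u_w-\delta-L_{n+1}(w)).$$
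By \eqref{eq limit} and \eqref{eq u}, the upper limit of the norm as $T\to+\infty$ is at most $42\tau_{n+1}^2$. So \eqref{eq state2} holds at rank $n+1$ for large $T$.

For $y=x_k$, $k\in K_n$, we form the difference quotient
\begin{equation}\label{eq Dy}
D_y=\frac1{3\tau_n}\sum_\zeta\bar\zeta\;V_{\tau_n\zeta y'}*u_{\tau_n\zeta y''}.
\end{equation}
With $w=\tau_n\zeta y$, we can write
\begin{align*}
V_{w'}*u_{w''}={}&h_n+h_n*L_n(w')+h_{n+1}*L_{n+1}(w'')\\
&+\big(V_{w'}-h_n-h_n*L_n(w')\big)+(V_{w'}-h_{n+1})*(u_{w''}-\delta)\\
&+h_{n+1}*\big(u_{w''}-\delta-L_{n+1}(w'')\big).
\end{align*}
By disjointness of the supports, $\|h_n*L_n(w')\|_r\le4\tau_n$, so $\|V_{w'}-h_{n+1}\|_r\le6\tau_n$. By \eqref{eq limit}, the last three terms have total norm at most $(50+18+40)\tau_n^2+o(1)$. The sum over $\zeta$ removes $h_n$ and the terms containing $\check b_j$. Hence, for large $T$,
\begin{equation}\label{eq difference}
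\Big\|D_y-\sum_{j\in B_n}y(j)\,h_n*b_j-\sum_{j\in B_{n+1}}y(j)\,h_{n+1}*b_j\Big\|_r\le110\tau_n .
\end{equation}
Thus $\|D_{x_k}-Jx_k\|_{L^p(\R)}\le c_n$, and $\|D_{x_k}\|_p\le2$.

\smallskip
\noindent\emph{The kernels.} The auxiliary index serves to move the error $G_n-F_n$ far to the right. Put
$$G_{n+1}=F_n+\kappa^{-1}(G_n-F_n)*\varphi_*+(g*\varphi_j)_{j\in B_{n+1}}.$$
For $w''\in W_n'\cup W_{n+1}$, Prop.\ref{prop block}$(i)$ gives $\check G_{n+1}*u_{w''}=(\check G_n+\check g\,w'')*u_{w''}$. By \eqref{eq state1}, for $w'\in W_n$,
$$\check G_{n+1}*V_{w'}*u_{w''}=(\check g*V_{w'}*u_{w''})\,(w'+w'').$$
For $w'=0$ this is the identity in \eqref{eq state1} at rank $n+1$. It also shows that $\check G_{n+1}*D_{x_k}$ takes its values in $\C x_k$, for $k\in K_n$.

Next, put
$$H=\ind_{(0,+\infty)}\,\kappa^{-1}\big((G_n-F_n)*a_*\big)+P_{n+1},\qquad F=F_n+H^{\Lambda_n}.$$
Then $F$ is causal and $\Lap F(\Lambda_n)\subset X$. As $T\to+\infty$, the atoms of $a_*$ and of the $a_j$ tend to $+\infty$. So the part removed by the indicator function tends to $0$ in norm, and so does $H^{\Lambda_n}-H$. By \eqref{eq limit} and Prop.\ref{prop block}$(ii)$,
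$$\|F-F_n-P_{n+1}\|\le\rho_n/\kappa+o(1)=\eps2^{-n-2}+o(1),$$
and $\|G_{n+1}-F\|\le c_n\rho_{n+1}/3$ for large $T$.

Fix a large $T$. Apply Lemma \ref{lem discretization} to $F$, $\Lambda_n$, $G_{n+1}$ and the $D_{x_k}$ $(k\in K_n)$, with $c=c_n$ and with error $\rho_{n+1}/3$. We get $F_{n+1}$ and $\Lambda_{n+1}$ satisfying (A) and (C), with $\|F_{n+1}-F\|\le2\rho_{n+1}/3$. This gives (B) and $\|G_{n+1}-F_{n+1}\|\le\rho_{n+1}$, and completes the step. \qed

\subsection{The case $p<2$.}

Here $r=p'$, and the eigenvectors are used in the kernels. We take $h_n=h_0$ for all $n$, so that $f_j=h_0*a_j$ and $g_j=g*b_j$.

In the Euclidean space $\R^{B_n\cup B_{n+1}}$, let $\Pi_n$ be the orthogonal projection onto the span of the $x_k$, $k\in K_n$. Let $Y_n$ be an orthogonal basis of $\ker\Pi_n$, normalized by $|y|=1$. With $y^*=y/\|y\|_2^2$, we have
$$x=\Pi_nx+\sum_{y\in Y_n}(y\cdot x)\,y^* .$$
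Put $C_n=1+\sum_{y\in Y_n}|y^*|$ and $\rho_n=\eps2^{-n-2}c_n$. Choose a decreasing positive sequence $(\tau_n)$ with $114\,C_n\tau_n\le c_n\rho_{n+1}$. Define $W_n$ and $W_n'$ as before, with the vectors $y\in Y_n$ in place of the $x_k$.

The induction hypothesis at rank $n$ now consists of the following three statements.
\begin{enumerate}[(a)]
\item There are Schwartz functions $V_w$ $(w\in W_n)$ which satisfy \eqref{eq state2} with $g$ in place of $h_n$, and such that $V_{\bar w}=\overline{V_w}$ and $\check\varphi_j*V_w=w_jV_w$ for $j\in B_n$.
\item $\|h_0*\varphi_j-f_j\|_p\le c_n$ for $j\in B_n$.
\item There is a kernel $R_n$ with $\check\varphi_j*R_n=0$ for $j\in B_n$, such that $E=P_n+R_n-F_n$ has norm at most $\rho_n$.
\end{enumerate}
For $n=0$ we take $V_0=g$ and $P_0=R_0=0$.

Suppose that rank $n$ is reached. Apply Prop.\ref{prop block} to $B_{n+1}$ and $W_n'\cup W_{n+1}$, with $\eta\le\tau_{n+1}^2$ and $\eta(\|R_n\|+\|F_n\|+\|E\|)<\tau_n$. Then \eqref{eq u} holds. For large $T$, as in the previous case, the functions $g*u_w$ $(w\in W_{n+1})$ satisfy (a) at rank $n+1$. Statement (b) at rank $n+1$ follows from \eqref{eq limit}. The sequence $u_0$ is real and $\|u_0-\delta\|_{p'}\le\eta$. So for large $T$,
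\begin{equation}\label{eq u0}
\|S*u_0-S\|\le\tau_n\qquad\text{for }S\in\{R_n,F_n,E\}.
\end{equation}

Let $P=P_n+P_{n+1}$. For $y\in Y_n$, define $D_y$ by \eqref{eq Dy}; it is a real function. The proof of \eqref{eq difference}, with $g$ in place of both $h_n$ and $h_{n+1}$, gives $\|D_y-y\cdot P\|_{p'}\le110\tau_n$ for large $T$. Put
$$G=R_n*u_0+\Pi_nP+\sum_{y\in Y_n}D_y\,y^*,\qquad F=F_n+P_{n+1}^{\Lambda_n}.$$
Then $F$ is causal and $\Lap F(\Lambda_n)\subset X$. We fix $T$ so large that also $\|F-F_n-P_{n+1}\|\le\tau_n$. Since $G=R_n*u_0+P+\sum_y(D_y-y\cdot P)y^*$, we get
\begin{equation}\label{eq GFE}
\|G-F-E\|\le2\tau_n+110(C_n-1)\tau_n\le110\,C_n\tau_n .
\end{equation}

For $k\in K_n$, let $\phi_k=\sum_jx_k(j)\varphi_j$ and $v_k=h_0*\phi_k$. By (b), $\|v_k-Jx_k\|_{L^p(\R)}\le c_n$, and so $\|v_k\|_p\le2$. We have $\check\phi_k*R_n*u_0=0$, because $\check\varphi_j$ annihilates $R_n$ for $j\in B_n$ and annihilates $u_0$ for $j\in B_{n+1}$. For $w=\tau_n\zeta y$ with $y\in Y_n$, we have
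$$\check\phi_k*V_{w'}*u_{w''}=(x_k\cdot w)\,V_{w'}*u_{w''}=0,$$
so $\check\phi_k*D_y=0$. Therefore $\check\phi_k*G=\check\phi_k*\Pi_nP$ takes its values in $X$, and so does $\check G*v_k$.

Apply Lemma \ref{lem discretization} to $F$, $\Lambda_n$, $G$ and the $v_k$, with $c=c_n$ and with error $\tau_n$. We get $N$, and $F_{n+1}$, $\Lambda_{n+1}$ satisfying (A) and (C). Put
$$S_n=F_n-c_n^{-1}E(\cdot-N),\qquad R_{n+1}=S_n*u_0 .$$
By \eqref{eq GFE}, $\|F_{n+1}-P_{n+1}-S_n\|\le112\,C_n\tau_n/c_n$. By \eqref{eq u0}, which is invariant under translation of $S$, we have $\|R_{n+1}-S_n\|\le2\tau_n/c_n$ whatever $N$ is. This proves (c) at rank $n+1$. Finally,
$$\|F_{n+1}-F_n-P_{n+1}\|\le\rho_n/c_n+\rho_{n+1}\le\eps2^{-n-1},$$
which is (B). This completes the proof of Prop.\ref{prop induction}. \qed

\section{Real and integer exponents}

In this section the variables are called $x,y,z$. Let $\lambda=a+ib\in\Omega$, with $a,b$ rational and $b>0$. Put $P(\alpha)=(\alpha-a)^2+b^2$. For $N\in\N$, consider the polynomial
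$$P_N(\alpha,\beta,\gamma)=(\alpha-aq)^2+b^2q^2-\frac{q\beta}N,\qquad\text{where }q=1+\frac\gamma N\,\cdot$$
Its zero set is a rational cone with vertex $(0,0,-N)$. The difference $P_N-P$ has total degree at most $2$, degree at most $1$ in $\alpha$, and coefficients $O(1/N)$.

\begin{lem}\label{lem cone}
Let $\mu\in\{\lambda,\bar\lambda\}$.
\begin{enumerate}[(i)]
\item Let $\Gamma_N$ be the set of zeros of $P_N$ in $\N^3$. Then $\dist(x^\mu yz,M^p_{\Gamma_N})\to0$ as $N\to+\infty$.
\item Let $\Gamma_N'=\{(a+\sqrt{n/N-b^2},\,n):n\in\N,\ n>n_N\}$, where $n_N\ge N(a^2+b^2)$ is arbitrary. Then $\dist(x^\mu y,M^p_{\Gamma_N'})\to0$.
\end{enumerate}
\end{lem}
\begin{proof}
$(i)$ The cone contains the points $\pi(s,q)=(qs,\,qNP(s),\,N(q-1))$. Let $\phi\in Z_3^*$ vanish on $M^p_{\Gamma_N}$. The function $\Psi(\alpha,\beta,\gamma)=\phi(x^\alpha y^\beta z^\gamma)$ is holomorphic on $\Omega^3$.

Let $s>0$ be rational. Then $\pi(s,q)\in\Gamma_N$ for all $q$ in an infinite arithmetic progression. The function $q\mapsto\Psi(\pi(s,q))$ is bounded and holomorphic for $\Re q>1$, and its zeros violate the Blaschke condition. So it vanishes identically. With $q=q_N=1+1/N$, we get
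$$\Psi\big(q_Ns,\,(N+1)P(s),\,1\big)=0$$
for all rational $s>0$. The left-hand side is holomorphic on the open set where $q_Ns\in\Omega$ and $\Re P(s)>0$. For large $N$, this open set contains the connected set $[a,+\infty)\cup\{a+it:-b<t<b\}$. So the equality extends to $s_\pm=a\pm i\sqrt{b^2-1/(N+1)}$, where $(N+1)P(s_\pm)=1$. By the Hahn--Banach theorem, $x^{q_Ns_\pm}yz\in M^p_{\Gamma_N}$. Since $q_Ns_\pm\to a\pm ib$, the result follows.

$(ii)$ Define $\Psi$ on $\Omega^2$ in the same way. The function $\beta\mapsto\Psi(a+\sqrt{\beta/N-b^2},\beta)$ is bounded and holomorphic for $\Re\beta>n_N$, since both arguments have positive real part there. It vanishes at the integers, hence everywhere. So $\Psi(s,NP(s))=0$ for large real $s$. We continue this equality as above to the points $a\pm i\sqrt{b^2-1/N}$.
\end{proof}

\begin{prop}\label{prop transfer}
Let $p\in[1,+\infty]$ and $K>1$. Let $\Lambda\subset\Omega$ be a paired set with $M_\Lambda^p\ne Z_1$. Then $M_\Lambda^p\prec_KM^p_\Gamma\neq Z_3$ for some $\Gamma\subset\N^3$. Likewise, $M_\Lambda^p\prec_KM^p_{\Gamma'}\ne Z_2$ for some set $\Gamma'=\{(\alpha_n,n):n\in S\}$, where $S\subset\N$ and $\alpha_n>0$.
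\end{prop}
\begin{proof}
By Lemma \ref{lem minimal} the monomials are minimal. Write $\Lambda=\{\lambda_k,\bar\lambda_k:k\ge1\}$, with distinct $\lambda_k$ in the upper half-plane (if $\Lambda$ is finite, the induction below simply stops). By Lemma \ref{lem perturb}$(i)$ we may assume that the $\lambda_k$ have rational real and imaginary parts. Let $M=M_\Lambda^p$, and let $\phi_\mu$ $(\mu\in\Lambda)$ be biorthogonal functionals.

Let $\mathcal C$ be the linear span of the operators from $Z_3$ to $Z_1$ of the form
$$f\longmapsto U\Big(\iint f(\cdot,y,z)g(y,z)\,dy\,dz\Big),$$
where $U$ is a bounded operator on $Z_1$ and $g\in C_c^\infty((0,1)^2)$. The \emph{symbol} of $R\in\mathcal C$ is the function $\hat R(\alpha,\beta,\gamma)=R(x^\alpha y^\beta z^\gamma)$ on $\Omega^3$. The set of symbols is stable under multiplication by $\beta$: replace $g$ by $-\partial_y(yg)$. In the same way it is stable under multiplication by $\gamma$. By \eqref{eq division}, replacing $U$ by $-UH_\mu$ shows that it is stable under
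$$\hat R\longmapsto\Delta_\mu\hat R=\frac{\hat R(\alpha,\beta,\gamma)-\hat R(\mu,\beta,\gamma)}{\alpha-\mu}\,\cdot$$

Let $\eps\in(0,1/10]$, and let $A:Z_1\to Z_3$ be the isometry $u\mapsto u(x)yz/\|yz\|_p$. With $U=I$ and a suitable $g$, we get $R_0\in\mathcal C$ such that $R_0A=I$ and $\|R_0\|\le1+\eps/2$. We construct $R_k\in\mathcal C$ and finite sets $\Sigma_k\subset\N^3$ such that:
\begin{enumerate}[(a)]
\item $\hat R_k$ takes its values in $M$ on $\Sigma_1\cup\dots\cup\Sigma_k$, and on $\{\lambda_l,\bar\lambda_l\}\times\Omega^2$ for all $l>k$;
\item $\|R_k-R_{k-1}\|\le\eps2^{-k-1}$;
\item $\|\phi_\mu\|\dist(Ax^\mu,M^p_{\Sigma_k})\le\eps2^{-k-1}$ for $\mu\in\{\lambda_k,\bar\lambda_k\}$.
\end{enumerate}
Property (a) holds for $k=0$. Given $R_{k-1}$, let $P$ and $P_N$ be the polynomials attached to $\lambda_k$. Define $R_k$ by its symbol:
$$\hat R_k=\hat R_{k-1}+\sum_{\mu\in\{\lambda_k,\bar\lambda_k\}}\frac{(P_N-P)(\mu,\beta,\gamma)}{P'(\mu)}\,\Delta_\mu\hat R_{k-1}.$$
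The operator $R_k-R_{k-1}$ is a combination of finitely many fixed operators, with coefficients $O(1/N)$. So (b) holds for large $N$. By Lemma \ref{lem cone}$(i)$, for large $N$ we can also choose a finite set $\Sigma_k\subset\Gamma_N$ satisfying (c).

Since $P_N-P$ has degree at most $1$ in $\alpha$, we have
$$\frac{P_N-P}P=\sum_\mu\frac{(P_N-P)(\mu,\beta,\gamma)}{P'(\mu)(\alpha-\mu)}\,\cdot$$
Moreover $\hat R_{k-1}(\mu,\beta,\gamma)\in M$ for both values of $\mu$. Hence
$$\hat R_k-\frac{P_N}P\,\hat R_{k-1}\in M\qquad\text{whenever }\alpha\notin\{\lambda_k,\bar\lambda_k\}.$$
All the points named in (a) satisfy this restriction, because $\lambda_k$ is not real. On $\Sigma_k$ we have $P_N=0$, and at the other points $\hat R_{k-1}\in M$. This proves (a).

Let $R=\lim R_k$ and $\Gamma=\bigcup\Sigma_k$. Then $R(M_\Gamma^p)\subset M$, $\|R\|\le1+\eps$ and $\|RA-I\|\le\eps$. By (c) and Lemma \ref{lem perturb}$(ii)$, $M\prec_{1+20\eps}M_\Gamma^p$. Since $R$ maps $Z_3$ onto $Z_1$, we have $M_\Gamma^p\ne Z_3$.

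In two variables, we omit $z$ and replace $P_N$ by $P(\alpha)-\beta/N$, which vanishes on $\Gamma_N'$. We use Lemma \ref{lem cone}$(ii)$, with $n_N$ larger than all the second coordinates already chosen. The rest of the proof is unchanged.
\end{proof}

Th.\ref{thm complex} and Prop.\ref{prop transfer} together give our main result.

\begin{thm}\label{thm main}
Let $p\in[1,+\infty]$, $p\ne2$. Let $X$ be a closed subspace of $\ell^p$ (of $c_0$ if $p=\infty$) and $K>1$. Then $X$ is $K$-isomorphic to a $K$-complemented subspace of a non-dense M\"untz space $M_\Gamma^p$, where $\Gamma$ can be taken of either of the following forms:
\begin{enumerate}[(i)]
\item $\Gamma\subset\N^3$;
\item $\Gamma=\{(\alpha_n,n):n\in S\}$, with $S\subset\N$ and $\alpha_n>0$.
\end{enumerate}
\end{thm}

\subsection{Examples}

\begin{cor}\label{cor AP}
Let $p\in[1,+\infty]$, $p\ne2$. Each of the sets $\Omega$, $(0,+\infty)^2$ and $\N^3$ contains a sequence $\Lambda$ such that $M_\Lambda^p$ fails the approximation property. In particular $M^p_\Lambda$ has no Schauder basis. In the last two cases, the same is true of the real span of the monomials.
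\end{cor}
\begin{proof}
Apply Th.\ref{thm complex} and Th.\ref{thm main} to a space given by Th.\ref{thm EDS}. For real exponents, $M_\Lambda^p$ is the complexification of the real span, and it would inherit the approximation property from it.
\end{proof}

\begin{rem}
The restriction $p\ne2$ is of course necessary. The second variable is also necessary for positive exponents with $\inf(\lambda_{n+1}-\lambda_n)>0$. Indeed, if such a space is not dense, then for each $\eps>0$ its coefficient functionals have norm $O((1+\eps)^{\lambda_n})$ (see \cite[Prop.6.2.2]{GL}). So the operators $f\mapsto f(\rho\,\cdot)$, $\rho<1$, are nuclear on $M_\Lambda^p$. They tend pointwise to the identity as $\rho\to1$, which gives the approximation property.
\end{rem}

\begin{cor}
No separable Banach space contains a complemented copy of every space $M_\Gamma^\infty$, $\Gamma\subset\N^3$. In particular these spaces fall into uncountably many isomorphism classes.
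\end{cor}
\begin{proof}
Every compact operator $S$ satisfies $\|Sx\|\le\sup_n|x_n^*(x)|$ for some null sequence of functionals (apply \cite[Prop.1.e.2]{LT} to $S^*$). So it factors through a closed subspace of $c_0$ and, by Th.\ref{thm main}, through some $M_\Gamma^\infty$. But Johnson and Szankowski \cite{JS} proved that there is no separable space through which all compact operators factor. If there were only countably many classes, the $\ell^2$-sum of their representatives would be such a space.
\end{proof}

We do not know whether $M^p_\Gamma$ can fail the approximation property when $\Gamma\subset\N^2$. The finite-dimensional form of Th.\ref{thm main} does hold in this case, even for sparse sets.

\begin{prop}\label{prop plane}
Let $p\ne2$. There is $\Gamma\subset\N^2$ with $\sum_{(m,n)\in\Gamma}1/\min(m,n)<+\infty$ such that $X\prec_3M_\Gamma^p$ for every finite-dimensional subspace $X$ of $\ell^p$.
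\end{prop}
\begin{proof}
Let $(X_k)$ be a sequence of such subspaces, dense for the Banach--Mazur distance, and let $\eps>0$ be small. By Th.\ref{thm main}$(ii)$ and Lemma \ref{lem perturb}$(ii)$, there is a finite set $\Sigma_k\subset(0,+\infty)^2$ with $X_k\prec_{1+\eps}M^p_{\Sigma_k}$.

The isometry $f\mapsto N^{2/p}(xy)^{(N-1)/p}f(x^N,y^N)$ of $Z_2$ changes each exponent $\alpha$ into $N(\alpha+1/p)-1/p$. After a perturbation of size $O(1/N)$, it therefore carries $\Sigma_k$ to a set $\Gamma_k\subset\N^2$. For large $N$, we have $X_k\prec_{1+2\eps}M^p_{\Gamma_k}$, and $\Gamma_k$ contributes less than $2^{-k}$ to the series.

As $N\to+\infty$, the functions in the unit ball of $M^p_{\Gamma_k}$ become uniformly small in norm outside any fixed neighborhood of $(1,1)$. So we can also arrange that $\|f\|_p\le(1+\eps2^{-k})\|f+f_1\|_p$ for all $f\in M^p_{\Gamma_1\cup\dots\cup\Gamma_{k-1}}$ and $f_1\in M^p_{\Gamma_k}$. Then each $M^p_{\Gamma_k}$ is $2e^\eps$-complemented in $M_\Gamma^p$, where $\Gamma=\bigcup\Gamma_k$.
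\end{proof}

\end{document}
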